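# Minimax Regret of the Nonparametric MLE in Multivariate, Heteroscedastic Empirical Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case empirical Bayes regret of the nonparametric maximum likelihood estimator (NPMLE) for $d$-dimensional Gaussian observations with known, unequal covariances. It has order $(\log n)^{d+1}/n$ over sub-Gaussian priors and order $(\log n/\log\log n)^{d+1}/n$ over priors supported in a ball. We show that both rates are minimax for every sequence of covariances with eigenvalues bounded above and below. The estimator is unconstrained and unregularized, and it is evaluated on the data used to fit it. For arbitrary priors, we replace the factor $(\log n)^{(d/2-1)\vee3}$ in the oracle inequality of Soloff, Guntuboyina and Sen by $(\log\log n)^2$. We also obtain the minimax rates in average Hellinger distance over both classes.

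## 1 Introduction

Let $X_1,\dots,X_n\in\mathbb R^d$ be independent observations from the hierarchical model
$$X_i\mid\theta_i^*\sim\mathcal N(\theta_i^*,\Sigma_i),\qquad \theta_i^*\overset{\text{i.i.d.}}{\sim}G^*,\qquad \underline kI_d\preceq\Sigma_i\preceq\overline kI_d. \tag{1}$$
The covariances are known and the prior $G^*$ is not. Write $\varphi_\Sigma$ for the $\mathcal N(0,\Sigma)$ density, and put $f_{G,\Sigma}=\varphi_\Sigma*G$ for any finite signed measure $G$. An NPMLE (Kiefer and Wolfowitz, 1956) is a maximizer $\widehat G_n$ of $\sum_i\log f_{G,\Sigma_i}(X_i)$ over all probability measures on $\mathbb R^d$.

Put $f_i=f_{G^*,\Sigma_i}$ and $\hat f_i=f_{\widehat G_n,\Sigma_i}$. By Tweedie's formula, the posterior means under $G^*$ and $\widehat G_n$ are
$$\hat\theta_i^*=X_i+\Sigma_i\nabla\log f_i(X_i),\qquad \hat\theta_i=X_i+\Sigma_i\nabla\log\hat f_i(X_i).$$
We study the regret and the average squared Hellinger distance,
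$$\mathcal R_n=\frac1n\sum_{i=1}^n\mathbb E\|\hat\theta_i-\hat\theta_i^*\|^2,\qquad \bar h^2=\frac1{2n}\sum_{i=1}^n\int\Big(\sqrt{\hat f_i}-\sqrt{f_i}\Big)^2 .$$

### 1.1 Earlier work

Soloff, Guntuboyina and Sen (2021, Theorems 7 and 9) bounded $\mathbb E\bar h^2$ by a rate function $\varepsilon_n^2$, recalled in Section 3.1. They bounded $\mathcal R_n$ by $\varepsilon_n^2(\log n)^{(d/2-1)\vee3}$. Their analysis extends those of Jiang and Zhang (2009), Saha and Guntuboyina (2020) and Jiang (2020).

More is known when the covariances are equal. For $d=1$, Hundrieser and Manole (2026) showed that the NPMLE attains the minimax Hellinger rate. This rate is $(\log n)/n$ for sub-Gaussian priors and $\log n/(n\log\log n)$ when the parameter space is a bounded interval. Wang and Li (2026) obtained the sub-Gaussian rate $(\log n)^d/n$ in every dimension, matching the lower bound of Kim and Guntuboyina (2022).

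For the regret with $d=1$, Polyanskiy and Wu (2021) proved the lower bounds $(\log n)^2/n$ for sub-Gaussian priors and $(\log n/\log\log n)^2/n$ for compactly supported priors. Chen and Wu (2026) bounded the regret at a fresh observation in terms of the Hellinger distance $h$. When the true and fitted priors both lie in a fixed interval, their inequality yields the minimax regret. For sub-Gaussian priors their bound is $h^2\log(1/h)(\log\log(1/h))^2$. Even with the optimal Hellinger rate, this exceeds the lower bound by a factor $(\log\log n)^2$.

### 1.2 Contributions

Our regret bounds hold under (1) in every dimension.

| Prior | Soloff et al. (2021) | This paper |
|---|---|---|
| Arbitrary | $\varepsilon_n^2(\log n)^{(d/2-1)\vee3}$ | $\varepsilon_n^2(\log\log n)^2$ |
| Sub-Gaussian | $(\log n)^{d+(d/2\vee4)}/n$ | $(\log n)^{d+1}/n$ (minimax) |
| Compact support | $(\log n)^{d+(d/2\vee4)}/n$ | $(\log n/\log\log n)^{d+1}/n$ (minimax) |

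To our knowledge, the last two upper bounds are new even for $d=1$ with equal variances. The sub-Gaussian bound closes the gap just described. The compact-support bound holds although the estimator is given no information about the support.

Section 2 presents three structural facts, Section 3 states the risk bounds, and Section 4 describes what remains open. All proofs are in the appendices.

## 2 Structural properties

Throughout, $n\ge3$, $L=\log n$ and $\rho=n^{-3}$. The positive constants $C,c$, and those implicit in $\lesssim$, depend only on $d,\underline k,\overline k$ and on any class parameter ($K$ or $R$ below) in force. We write $\mathbb B_r$ for the closed ball of radius $r$ about the origin. Let
$$D(\theta)=\frac1n\sum_{i=1}^n\frac{\varphi_{\Sigma_i}(X_i-\theta)}{\hat f_i(X_i)}-1.$$
From now on, $\widehat G_n$ denotes any measurably chosen probability measure such that
$$\sup_\theta D(\theta)\le\frac1n,\qquad \operatorname{supp}\widehat G_n\subseteq\mathbb B_{\kappa\max_i\|X_i\|},\quad \kappa=\overline k/\underline k. \tag{2}$$
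Every exact NPMLE satisfies (2), with $D\le0$ (Soloff et al., 2021, Lemmas 1 and 3 and Proposition 4).

**Lemma 1.** *Under (2):*

*(a) The negative part of $D$ satisfies $\int D_-\,d\widehat G_n\le1/n$.*

*(b) For every $\theta$, $\sum_ie^{c\|X_i-\theta\|^2}\varphi_{\Sigma_i}(X_i-\theta)/\hat f_i(X_i)\le Cn$. In particular, $\hat f_i(X_i)\ge c/n$.*

*(c) For every event $\mathcal A$ determined by the data, $\mathbb E\|\hat\theta_i-\hat\theta_i^*\|^2\mathbf 1_{\mathcal A}\lesssim L\,\mathbb P(\mathcal A)+n^{-2}$.*

The next lemma counts Gaussian mixtures up to multiplicative error. Covers of this kind are used by Hundrieser and Manole (2026) and by Wang and Li (2026), whose grid construction has entropy of order $L^d$. Convexity reduces this to $L^{d/2}$, and our sharp regret bounds use that saving. Let $\mathcal M$ be the set of nonnegative measures on $\mathbb R^d$ of mass at most $2$.

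**Lemma 2.** *Fix a cube $Q^+$ of side $41\sqrt L$ and $\eta\in[1/L,1]$. There is a partition of $\mathcal M$ into at most $\exp\{C(L/\eta)^{d/2}\}$ classes such that, for $G,H$ in the same class,*
$$f_{G,\Sigma_i}+\rho\le e^\eta(f_{H,\Sigma_i}+\rho)\quad\text{on }Q^+,\text{ for all }i.$$

The last fact is a finite-dimensional form of classical results of Kahan (1973) and Matsaev (see Gohberg and Krein, 1970). We apply it to differentiation in a weighted $L^2$ space, whose triangular structure was also exploited by Chen and Wu (2026). Write $\|\cdot\|_{S_p}$ for the Schatten norms.

**Lemma 3.** *Let $A$ be an operator on an $N$-dimensional complex inner product space. If its eigenvalues have modulus at most $\omega$ and $\|A+A^*\|_{\rm op}\le2\omega$, then*
$$\|A\|_{\rm op}\le\omega(1+2\lceil\log_2N\rceil),\qquad\|A\|_{S_4}\le7\omega N^{1/4}.$$

## 3 Statistical properties

Let $\mathcal S(K)$ be the class of priors with $\int e^{\|\theta\|^2/K^2}dG\le2$, and let $\mathcal P(\mathbb B_R)$ be the class of priors supported in $\mathbb B_R$. The NPMLE is translation equivariant, so centering these classes at the origin loses nothing.

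### 3.1 Density estimation: average Hellinger accuracy

Let $\mathcal Q$ be the partition of $\mathbb R^d$ into the cubes $\sqrt L\,(z+[0,1)^d)$, $z\in\mathbb Z^d$. Our rate function is
$$\delta_n^2=\sum_{Q\in\mathcal Q}\min\Big\{G^*(Q),\frac{(\log n)^d}n\Big\}.$$
The rate function of Soloff et al. (2021) depends on a nonempty compact set $S$ and a number $M\ge(10\overline kL)^{1/2}$:
$$\varepsilon_n^2=\operatorname{Vol}(S^{\overline k^{1/2}})\frac{M^dL^{d/2+1}}n+L\inf_{q\ge(d+1)/(2L)}\Big(\frac{2\mu_q}M\Big)^q.$$
Here $S^a$ is the $a$-neighborhood of $S$, and $\mu_q$ is the $L^q(G^*)$ norm of the distance to $S$. The number of cubes meeting $S^M$ is at most $\operatorname{Vol}(S^{CM})L^{-d/2}\lesssim\operatorname{Vol}(S^{\overline k^{1/2}})M^dL^{-d/2}$. By Markov's inequality, the other cubes have total mass at most $(\mu_q/M)^q$. Hence, for every $S$ and $M$,
$$\delta_n^2\lesssim\varepsilon_n^2/\log n. \tag{3}$$

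**Theorem 4.** *Under (1) and (2), $\mathbb E\bar h^2\lesssim\delta_n^2$ for every prior $G^*$. Moreover:*

*(a) (Sub-Gaussian tails) If $G^*\in\mathcal S(K)$, then $\mathbb E\bar h^2\lesssim(\log n)^d/n$.*

*(b) (Compact support) If $G^*\in\mathcal P(\mathbb B_R)$, then $\mathbb E\bar h^2\lesssim(\log n/\log\log n)^d/n$.*

For equal covariances, part (a) is due to Hundrieser and Manole (2026) and Wang and Li (2026).

### 3.2 Denoising: an oracle inequality and sharp rates

The following is our main result.

**Theorem 5.** *Under (1) and (2), for every prior $G^*$,*
$$\mathcal R_n\lesssim\delta_n^2\,\log n\,(\log\log n)^2\lesssim\varepsilon_n^2(\log\log n)^2. \tag{4}$$
*Moreover:*

*(a) (Sub-Gaussian tails) If $G^*\in\mathcal S(K)$, then*
$$\mathcal R_n\lesssim\frac{(\log n)^{d+1}}n.$$

*(b) (Compact support) If $G^*\in\mathcal P(\mathbb B_R)$, then*
$$\mathcal R_n\lesssim\frac1n\Big(\frac{\log n}{\log\log n}\Big)^{d+1}.$$

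Soloff et al. (2021) allow a looser notion of approximate NPMLE than (2). The passage from Hellinger risk to regret in Appendix C.2 uses only $\hat f_i(X_i)\gtrsim1/n$, which their conditions imply. Together with their Theorem 7, it gives $\mathcal R_n\lesssim\varepsilon_n^2\log n(\log\log n)^2$ for those estimators.

**Remark 6.** (On the proof of Theorem 5.) The factor $(\log\log n)^2$ in (4) comes from the operator norm of differentiation. To avoid it in (a), we integrate $D$ against $(r^2-\|\theta\|^2)(\widehat G_n-G^*)$. Multiplying a mixing measure by $\|\theta\|^2$ applies a second-order differential operator to the mixture, so integration by parts produces the squared gradient that controls the regret. What remains is an empirical process. Its size is governed by Hilbert–Schmidt norms, for which Lemma 3 loses no logarithm.

In (b), the difficulty is that $\widehat G_n$ may have atoms at distance of order $\sqrt{\log n}$ from the support of $G^*$. Their contribution to $\hat f_i-f_i$ is positive, and Lemma 2 then shows that it is of lower order.

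### 3.3 Lower bounds

**Theorem 7.** *Let $n\ge C$, and fix any covariances satisfying (1). Let $(\mathcal G,k_n)$ be either $(\mathcal S(K),\log n)$ or $(\mathcal P(\mathbb B_R),\log n/\log\log n)$. For all estimators $\tilde\theta_i$ and all density estimators $\tilde f_i$,*
$$\sup_{G^*\in\mathcal G}\frac1n\sum_i\mathbb E\|\tilde\theta_i-\hat\theta_i^*\|^2\gtrsim\frac{k_n^{d+1}}n,\qquad\sup_{G^*\in\mathcal G}\frac1n\sum_i\mathbb E\int\Big(\sqrt{\tilde f_i}-\sqrt{f_i}\Big)^2\gtrsim\frac{k_n^d}n.$$

Thus parts (a) and (b) of Theorems 4 and 5 are all minimax. The proof adapts to unequal covariances the perturbations of a Gaussian prior used by Polyanskiy and Wu (2021) and Kim and Guntuboyina (2022).

## 4 Concluding remarks

Without tuning, the NPMLE attains the minimax regret and Hellinger rates over both $\mathcal S(K)$ and $\mathcal P(\mathbb B_R)$.

We have not removed the factor $(\log\log n)^2$ from (4) for arbitrary priors. The quadratic weight in Remark 6 has size $\log n$ only when the prior is essentially confined to a ball of radius $O(\sqrt{\log n})$. We also make no claim that the logarithmic factors in (4) are optimal for discrete or heavy-tailed priors. All our constants depend on the dimension.

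## Appendix A: Proofs of results in Section 2

For $|\alpha|\le2$, we have $|\partial^\alpha\varphi_\Sigma(y)|\lesssim(1+\|y\|)^{|\alpha|}\varphi_\Sigma(y)$, and the right side is at most $\rho$ when $\|y\|\ge C\sqrt L$. Hence, for $G\in\mathcal M$ and $\underline kI_d\preceq\Sigma\preceq\overline kI_d$,
$$|\partial^\alpha f_{G,\Sigma}|\lesssim L^{|\alpha|/2}(f_{G,\Sigma}+\rho),\qquad|\alpha|\le2. \tag{5}$$

**Proof of Lemma 1.** Part (a) follows from $\int D\,d\widehat G_n=0$ and $D\le1/n$.

For (b), integrate $D\le1/n$ against $\mathcal N(\theta,I_d)$ and use $\varphi_{\Sigma_i+I_d}(y)\ge ce^{c\|y\|^2}\varphi_{\Sigma_i}(y)$. Taking $\theta=X_i$ gives the lower bound on $\hat f_i(X_i)$.

For (c), part (b) and (5) give $\|\hat\theta_i-X_i\|^2\lesssim L$. Since $\hat\theta_i^*=\mathbb E[\theta_i^*\mid X_1,\dots,X_n]$, Jensen's inequality and a Gaussian tail bound give
$$\mathbb E\|\hat\theta_i^*-X_i\|^2\mathbf 1_{\mathcal A}\le\mathbb E\|\theta_i^*-X_i\|^2\mathbf 1_{\mathcal A}\lesssim L\,\mathbb P(\mathcal A)+n^{-2}.\qquad\square$$

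**Proof of Lemma 2.** We use the theorem of Bronshtein (1976): the convex functions on $[0,1]^d$ that are bounded by $B$ and $B$-Lipschitz have sup-norm $\eta$-entropy at most $C_d(B/\eta)^{d/2}$ for $\eta\le B$.

Center $Q^+$ at the origin and let
$$u_G(x)=\log(f_{G,\underline kI_d}(x)+\rho)+\|x\|^2/(2\underline k).$$
This function is convex, because $e^{u_G}$ is a mixture of log-convex functions. On a concentric cube of side $C_0\sqrt L$, we have $|u_G|\lesssim L$ and, by (5), $\|\nabla u_G\|\lesssim\sqrt L$. After rescaling, the theorem applies with $B=CL$. It gives a partition of the stated size such that $|u_G-u_H|\le\eta/2$ on this cube within each class.

Now convolve with $\mathcal N(0,\Sigma_i-\underline kI_d)$. For $C_0$ large, we obtain $f_{G,\Sigma_i}+\rho\le e^{\eta/2}(f_{H,\Sigma_i}+\rho)+n^{-4}$ on $Q^+$. Finally, $n^{-4}\le\eta\rho/2$. $\square$

**Proof of Lemma 3.** Choose an orthonormal basis in which $A$ is upper triangular. Its diagonal has norm at most $\omega$, and its strictly upper part equals that of $A+A^*$. Repeated bisection of the indices writes this part as a sum of $\lceil\log_2N\rceil$ matrices. Each consists of submatrices of $A+A^*$ occupying disjoint rows and columns, so each has norm at most $2\omega$. This proves the first bound.

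Write $A=S+T$ with $S$ Hermitian and $T$ skew-Hermitian. Put $s=\omega N^{1/4}$ and $t=\|T\|_{S_4}$. Then $\|S\|_{S_4}\le s$, $|\operatorname{tr}A^4|\le s^4$ and $\operatorname{tr}T^4=t^4$. Hölder's inequality gives $|\operatorname{tr}A^4-\operatorname{tr}T^4|\le(s+t)^4-t^4$. Hence $2t^4\le s^4+(s+t)^4$, which forces $t\le6s$. $\square$

For bounded $n$, Theorems 4 and 5 follow from Lemma 1(c), $\bar h^2\le1$ and $\delta_n^2\ge\min(1,L^d/n)$. We therefore assume below that $n$ exceeds a large constant.

## Appendix B: An empirical process bound on one cube

For a tuple of functions $\psi=(\psi_i)_{i\le n}$, possibly depending on the data, put
$$\mathbb G\psi=\sum_i\Big\{\psi_i(X_i)-\int\psi_if_i\Big\}.$$
For $G\in\mathcal M$, define
$$\Delta_{G,i}=f_{G,\Sigma_i}-f_i,\qquad F_{G,i}=f_{G,\Sigma_i}+f_i+2\rho,\qquad U_{G,i}=\big(L^{-|\alpha|/2}\partial^\alpha\Delta_{G,i}\big)_{|\alpha|\le2}.$$
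By (5), the vectors $U_{G,i}/F_{G,i}$ lie in a ball of constant radius. Call a family $(\psi_G)$ *regular* if
$$\psi_{G,i}(x)=\Psi_i\big(x,U_{G,i}(x)/F_{G,i}(x)\big),$$
where $\Psi_i$ is deterministic and measurable, $\Psi_i(x,0)=0$, and $\Psi_i(x,\cdot)$ is $C$-Lipschitz on that ball. Since $|F_{G,i}-F_{H,i}|\le\|U_{G,i}-U_{H,i}\|$, a regular family satisfies
$$|\psi_{G,i}|\lesssim\frac{\|U_{G,i}\|}{F_{G,i}}\lesssim1,\qquad|\psi_{G,i}-\psi_{H,i}|\lesssim\frac{\|U_{G,i}-U_{H,i}\|}{F_{H,i}}. \tag{6}$$
For $Q\in\mathcal Q$, let $Q^+$ be the concentric cube of side $41\sqrt L$, and put
$$\mathcal E_Q(G)=\sum_i\int_{Q^+}\Delta_{G,i}^2/F_{G,i}.$$

**Proposition 8.** *Fix $Q\in\mathcal Q$ and a regular family.*

*(i) For $G\in\mathcal M$ and $|\alpha|\le2$,*
$$\sum_i\int_Q\frac{(\partial^\alpha\Delta_{G,i})^2}{F_{G,i}}\lesssim(L\log^2L)^{|\alpha|}(\mathcal E_Q(G)+1).$$

*(ii) There is a random variable $\xi_Q\ge1$, with $\mathbb P(\xi_Q>L^d+s\log^4L)\le e^{-s}$ for all $s\ge0$, such that*
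$$|\mathbb G(\psi_G\mathbf 1_Q)|\lesssim\sqrt{\mathcal E_Q(G)\,\xi_Q}+\xi_Q\qquad\text{for all }G\in\mathcal M.$$

*(iii) If only measures $G\ge G^*$ are considered, then (ii) holds with $L^{d-1/4}$ in place of $L^d$.*

The proof uses two standard inequalities. All our suprema reduce to countable ones, by separability of the continuous functions on a closed cube.

* *Vector contraction* (Maurer, 2016). Suppose $|a_i(t)-a_i(t')|\le\|b_i(t)-b_i(t')\|$ for all $i,t,t'$. Then $\mathbb E\sup_t\sum_i\sigma_ia_i(t)\le\sqrt2\,\mathbb E\sup_t\sum_{i,j}\sigma_{ij}b_{ij}(t)$, where the $\sigma$'s are independent uniform signs.
* *Talagrand's inequality* (Massart, 2000). Let $Y=\sup|\mathbb G\psi|$ over a class with $|\psi_i|\le b$ and $\sum_i\int\psi_i^2f_i\le v$. Then $Y\le C(\mathbb EY+\sqrt{vt}+bt)$ with probability at least $1-e^{-t}$.

**Proof.** Translate so that $Q$ is centered at the origin, and write $\iota=\sqrt{-1}$.

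*Step 1: a common finite-dimensional space.* Let $T=C_0\sqrt L$ with $C_0$ large. Let $\Xi=(2\pi/T)\mathbb Z^d\cap\mathbb B_T$, which has $N\lesssim L^d$ elements. For $z\in\mathbb C^\Xi$, put
$$P_iz(x)=\sum_{\tau\in\Xi}z_\tau\exp\big(\iota\tau^{\mathsf T}x-\tau^{\mathsf T}\Sigma_i\tau/2\big).$$
Given $G$, let $\mu$ be the restriction of $G-G^*$ to $[-T/4,T/4]^d$, and set $(z_G)_\tau=T^{-d}\int e^{-\iota\tau^{\mathsf T}\theta}d\mu$. Then $P_iz_G$ is the truncated Fourier series of the $T$-periodization of $f_{\mu,\Sigma_i}$. On $Q^+$, the restriction, the periodization and the truncation each discard only a Gaussian tail beyond distance $cT$. Also $|(z_G)_\tau|\le3T^{-d}$. So for $C_0$ large and $|\alpha|\le2$,
$$|\partial^\alpha(\Delta_{G,i}-P_iz_G)|\le n^{-10}\text{ on }Q^+,\qquad|P_iz_G|\le C\text{ on }\mathbb R^d. \tag{7}$$

*Step 2: fixing the denominator.* For (i) and (ii), partition the measures $G$ by Lemma 2 with $\eta=1$. For (iii), apply that lemma to $G-G^*$ with $\eta=L^{-1/4}$. Refine the partition according to the power of two $r$ with $r^2/4\le\mathcal E_Q(G)+1<r^2$. Since $\mathcal E_Q\le3n$, there are still at most $\exp\{C(L/\eta)^{d/2}\}$ classes.

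Fix a class $\mathcal C$ and a member $H$. Then $F_{G,i}\asymp F_{H,i}$ on $Q^+$ for all $G\in\mathcal C$. Give $\mathbb C^\Xi$ the Hilbert norm
$$\|z\|_H^2=\sum_i\int|P_iz|^2w_i,\qquad w_i(x)=\frac{\exp\{-\sqrt L\operatorname{dist}(x,Q)\}}{F_{H,i}(x)}.$$
The integral of $w_i$ outside $Q^+$ is at most $n^{-10}$. Therefore (7) gives
$$\|z_G\|_H\lesssim r,\qquad\|z_G-z_H\|_H\lesssim\eta r\qquad(G\in\mathcal C). \tag{8}$$
For $\eta=1$, the second bound follows from the first. In case (iii), it follows from $|\Delta_{G,i}-\Delta_{H,i}|\le2\eta(\Delta_{H,i}+\rho)$ on $Q^+$.

*Step 3: differentiation.* Let $A_j$ multiply $z_\tau$ by $\iota\tau_j$, so that $P_iA_j=\partial_jP_i$ for every $i$. Its eigenvalues are $O(\sqrt L)$. By (5), $\|\nabla w_i\|\lesssim\sqrt L\,w_i$ almost everywhere. Integration by parts gives
$$|\langle(A_j+A_j^*)z,z\rangle_H|=\Big|\sum_i\int|P_iz|^2\partial_jw_i\Big|\lesssim\sqrt L\,\|z\|_H^2.$$
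Write $A^\alpha=\prod_jA_j^{\alpha_j}$. Lemma 3 and the inequality $\|AB\|_{S_2}\le\|A\|_{S_4}\|B\|_{S_4}$ yield, for $|\alpha|\le2$,
$$\|A^\alpha\|_{\rm op}\lesssim(\sqrt L\log L)^{|\alpha|},\qquad\|A^\alpha\|_{S_2}\lesssim L^{|\alpha|/2}\sqrt N. \tag{9}$$
The first bound, with (7) and (8), proves (i).

*Step 4: the supremum.* Let $Y=\sup_{G\in\mathcal C}|\mathbb G(\psi_G\mathbf 1_Q)|$. By (6) and (i),
$$\sum_i\int_Q\psi_{G,i}^2f_i\lesssim r^2\log^4L\qquad(G\in\mathcal C).$$
In particular, $\mathbb E|\mathbb G(\psi_H\mathbf 1_Q)|\lesssim r\log^2L$.

The random linear functional $\Lambda(z)=\sum_i\sigma_i(\mathbf 1_QP_iz/F_{H,i})(X_i)$ satisfies $\mathbb E|\Lambda(z)|^2\le\|z\|_H^2$. Expanding in an orthonormal basis gives
$$\mathbb E\sup_{\|z\|_H\le1}|\Lambda(A^\alpha z)|\le\|A^\alpha\|_{S_2}.$$
Symmetrize the process indexed by $\psi_G-\psi_H$. Then apply vector contraction, conditionally on the data, with
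$$b_i(G)=C\big(\mathbf 1_Q(U_{G,i}-U_{H,i})/F_{H,i}\big)(X_i),$$
as (6) permits. By (7)–(9),
$$\mathbb EY\lesssim r\log^2L+\eta r\sum_{|\alpha|\le2}L^{-|\alpha|/2}\|A^\alpha\|_{S_2}\lesssim r\log^2L+\eta rL^{d/2}.$$

Apply Talagrand's inequality with $t=s+C(L/\eta)^{d/2}$, and take a union bound over the classes. With probability at least $1-e^{-s}$, every $G$ under consideration satisfies
$$|\mathbb G(\psi_G\mathbf 1_Q)|\lesssim\sqrt{\mathcal E_Q(G)\,y}+y,\qquad y=\eta^2L^d+\{(L/\eta)^{d/2}+s\}\log^4L.$$
For $\eta=1$, we have $y\lesssim L^d+s\log^4L$. For $\eta=L^{-1/4}$, we have $y\lesssim L^{d-1/4}+s\log^4L$, because $5d/8<d-1/4$. Let $\xi_Q$ be the least number, at least $1$, for which the asserted inequality holds with a sufficiently large fixed constant. $\square$

## Appendix C: Proofs of Theorems 4 and 5 for arbitrary priors

Write $\Delta_i$ and $F_i$ for the quantities above at $G=\widehat G_n$. We omit $i$ in pointwise formulas. Let $\Omega$ be a union of $J$ cubes of $\mathcal Q$, with $1\le J\le n$, so that $n\rho\operatorname{Vol}(\Omega)\le1$. Put
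$$n_\Omega=\#\{i:X_i\notin\Omega\},\qquad\mathcal H=\sum_i\int\frac{\Delta_i^2}{f_i+\hat f_i}\asymp n\bar h^2,\qquad\mathcal J=\sum_i\int_\Omega\frac{\|\nabla\Delta_i\|^2}{F_i}.$$
The cubes $Q^+$ have bounded overlap, so $\sum_Q\mathcal E_Q(\widehat G_n)\lesssim\mathcal H$.

Let $\xi$ be the sum of the variables $\xi_Q$ over $Q\subseteq\Omega$ and over the regular families $\psi^{(1)},\psi^{(2)}$ used below (and $\psi^{(3)}$ in Appendix D). Proposition 8 and the Cauchy–Schwarz inequality give, for each of these families,
$$|\mathbb G(\psi\mathbf 1_\Omega)|\lesssim\sqrt{\mathcal H\xi}+\xi,\qquad\mathbb E\xi\lesssim JL^d. \tag{10}$$

### C.1 Hellinger accuracy

We start from the basic inequality for convex models (van de Geer, 2000). Since $\int D\,dG^*\le1/n$, we have $\sum_i(\Delta_i/\hat f_i)(X_i)\ge-1$. Also $2\Delta/(f+\hat f)\ge\Delta/\hat f$. By Lemma 1(b), adding $2\rho$ to the denominator changes $\Delta/(f+\hat f)$ by $O(n^{-2})$ at each observation. Hence $\psi^{(1)}=\Delta/F$ satisfies $\sum_i\psi_i^{(1)}(X_i)\ge-1$. Since $|\psi^{(1)}|\le1$,
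$$-\sum_i\int_\Omega\psi_i^{(1)}f_i\le\mathbb G(\psi^{(1)}\mathbf 1_\Omega)+n_\Omega+1.$$
Using $2f=F-\Delta-2\rho$ and $\int\Delta=0$,
$$-2\int_\Omega\psi^{(1)}f\ge\int_\Omega\frac{\Delta^2}{f+\hat f}+\int_{\Omega^c}\Delta-4\rho\operatorname{Vol}(\Omega)\ge\int\frac{\Delta^2}{f+\hat f}-2\int_{\Omega^c}f-4\rho\operatorname{Vol}(\Omega).$$
Summing over $i$, applying (10) and solving for $\mathcal H$ gives
$$\mathcal H\lesssim\xi+n_\Omega+\mathbb En_\Omega. \tag{11}$$

### C.2 Regret

Suppose that $X_i\in\Omega$ and $f_i(X_i)\ge1/n$. At $X_i$, both $f$ and $\hat f$ exceed $\rho$, so their logarithmic gradients are $O(\sqrt L)$ by (5). We have
$$\nabla\log\hat f-\nabla\log f=\frac{\nabla\Delta-\Delta\nabla\log f}{\hat f}=\frac{\nabla\Delta-\Delta\nabla\log\hat f}f.$$
The larger of the two denominators is at least $F/4$. Thus
$$\|\hat\theta_i-\hat\theta_i^*\|^2\lesssim L\psi_i^{(2)}(X_i),\qquad\psi^{(2)}=\frac{\Delta^2+\|\nabla\Delta\|^2/L}{F^2}.$$
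This family is regular, and $\sum_i\int_\Omega\psi_i^{(2)}f_i\le\mathcal H+\mathcal J/L$. The excluded event has probability at most $\mathbb P(X_i\notin\Omega)+\operatorname{Vol}(\Omega)/n$. By (10) and Lemma 1(c),
$$n\mathcal R_n\lesssim\mathbb E\mathcal J+L(\mathbb E\mathcal H+JL^d+\mathbb En_\Omega). \tag{12}$$
Proposition 8(i) gives
$$\mathcal J\lesssim L\log^2L\,(\mathcal H+J). \tag{13}$$

### C.3 Choice of $\Omega$

Call $Q$ heavy if $G^*(Q)\ge L^d/n$. If no cube is heavy, then $\delta_n^2=1$ and both bounds are immediate. Otherwise, let $\Omega$ consist of the cubes within distance $C\sqrt L$ of a heavy cube. Then $J\lesssim n/L^d$, and for $C$ large, $JL^d+\mathbb En_\Omega\lesssim n\delta_n^2$. Now (3) and (11)–(13) give $\mathbb E\bar h^2\lesssim\delta_n^2$ and (4).

If $G^*\in\mathcal S(K)$, a bounded number of cubes carries all but $2/n$ of its mass. Hence $\delta_n^2\lesssim L^d/n$, which proves Theorem 4(a). $\square$

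## Appendix D: Proof of Theorem 5(a)

Choose $r_0=C\sqrt L$ so that
$$\int_{\|\theta\|>r_0}(1+\|\theta\|^2)\,dG^*\le n^{-4},\qquad\mathbb P(\mathcal A^c)\le n^{-2},\quad\text{where }\mathcal A=\{\kappa\max_i\|X_i\|\le r_0\}.$$
On $\mathcal A$, the ball $\mathbb B_{r_0}$ contains the data and the support of $\widehat G_n$. Let $\Omega$ be a cube, made of $J=O(1)$ members of $\mathcal Q$, that contains $\mathbb B_{r_0+C\sqrt L}$ for a large $C$. Then $\mathbb En_\Omega\le1$.

By (5), $\mathcal J\lesssim nL$ always holds, so $\mathcal A^c$ contributes $O(1)$ to $\mathbb E\mathcal J$. In view of (11) and (12), it suffices to prove that
$$\mathcal J\lesssim L(\mathcal H+\xi)\quad\text{on }\mathcal A. \tag{14}$$

### D.1 A weighted optimality condition

Let $\chi(\theta)=r_0^2-\|\theta\|^2$ and $Z_i=f_{\chi(\widehat G_n-G^*),\Sigma_i}$. Lemma 1(a) gives $n\int\chi D\,d\widehat G_n\ge-r_0^2$. Since $-1\le D\le1/n$, we also have $n\int\chi D\,dG^*\le r_0^2+1$. Subtracting,
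$$\sum_i\int Z_i\le\sum_i\frac{Z_i(X_i)}{\hat f_i(X_i)}+CL. \tag{15}$$
The identity $\theta\varphi_\Sigma(x-\theta)=(x+\Sigma\nabla_x)\varphi_\Sigma(x-\theta)$, applied twice, gives
$$Z=(r_0^2-\|x\|^2-\operatorname{tr}\Sigma)\Delta-2x^{\mathsf T}\Sigma\nabla\Delta-\operatorname{tr}(\Sigma^2\nabla^2\Delta). \tag{16}$$
On $\Omega$, therefore, $Z/L$ is a linear function of $U$ with bounded deterministic coefficients. In particular, $|Z|\lesssim LF$ there.

Put $a=f+\rho$ and $b=\hat f+\rho$, and define on $\Omega$
$$\psi^{(3)}=\frac Z{L\max(b,a/2)}+C_0\frac{\Delta^2}{F^2}.$$
With $t=\Delta/F$, we have $F/\max(b,a/2)=4/\max(2+2t,1-t)$, a bounded Lipschitz function of $t$. So $\psi^{(3)}$ comes from a regular family, with $Z$ defined for general $G$ by (16).

For $C_0$ large, each observation satisfies
$$Z/\hat f\le L\psi^{(3)}+CLn^{-2}. \tag{17}$$
Indeed, if $b\ge a/2$, then $|Z/\hat f-Z/b|\lesssim L\rho/\hat f\lesssim Ln^{-2}$. If $b<a/2$, then $\Delta^2/F^2\ge1/9$ and the first term of $\psi^{(3)}$ is bounded. In that case (17) follows from the one-sided bound $Z\le r_0^2\hat f+Cn^{-4}\lesssim L\hat f$.

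Let
$$u=1-\frac a{\max(b,a/2)}=\max(\Delta/b,-1),\qquad\text{so that}\quad|u|\le\min(1,3|\Delta|/F).$$
Insert (17) in (15) and apply (10). By the choice of $\Omega$, $\int_{\Omega^c}|Z_i|\lesssim1/n$. Replacing $f$ by $a$ in the expectations costs at most $CLn\rho\operatorname{Vol}(\Omega)$ in total. We obtain
$$\sum_i\int_\Omega Z_iu_i\lesssim L(\mathcal H+\xi). \tag{18}$$

### D.2 Integration by parts

The function $u$ is Lipschitz on $\Omega$, and $\int_{\partial\Omega}\|\nabla\Delta\|\lesssim1/n$. By (16), $\int_\Omega Zu\ge\int_\Omega I-C/n$, where
$$I=\nabla u^{\mathsf T}\Sigma^2\nabla\Delta-C\big(L|\Delta|+\sqrt L\|\nabla\Delta\|\big)|\Delta|/F.$$
We claim that, almost everywhere,
$$I\ge c\|\nabla\Delta\|^2/F-CL\Delta^2/F. \tag{19}$$
Where $a/2<b<2a$, we have $a\asymp b\asymp F$ and
$$\nabla u=\frac{a\nabla\Delta-\Delta\nabla a}{b^2},\qquad\|\nabla a\|\lesssim\sqrt L\,a.$$
There (19) follows from $\Sigma^2\succeq\underline k^2I_d$ and the arithmetic–geometric mean inequality.

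Elsewhere $|\Delta|\ge F/3$, while (5) gives $\|\nabla u\|\lesssim\sqrt L$ and $\|\nabla\Delta\|\lesssim\sqrt LF$. Both $|I|$ and $\|\nabla\Delta\|^2/F$ are then $O(LF)=O(L\Delta^2/F)$, so (19) holds again.

Integrating (19), summing over $i$ and using (18) proves (14). $\square$

## Appendix E: Proofs of Theorems 4(b) and 5(b)

Since $\mathcal P(\mathbb B_R)\subseteq\mathcal S(2R)$, we may keep $r_0$, $\Omega$ and $\mathcal A$ from Appendix D. Let $m$ be the least even integer above $2L/\log L$, and put $\epsilon^2=L^{d+2}/n$.

By (11) and Proposition 8(ii) with $s=2L$, the event $\mathcal A'=\mathcal A\cap\{\mathcal H\le n\epsilon^2\}$ has probability $1-O(n^{-2})$. By Lemma 1(c), its complement contributes $O(L/n^2)$ to either risk. We work on $\mathcal A'$.

### E.1 Moments of the NPMLE

Choose $i$ such that $e=\sqrt{\hat f_i}-\sqrt{f_i}$ has $\int e^2\le\epsilon^2$. We use the unbiased Hermite estimators of moments (see, e.g., Wu and Yang, 2020). For $|\alpha|=k\ge1$, let $t_\alpha(x)=\mathbb E(x+\iota Y)^\alpha$ with $Y\sim\mathcal N(0,\Sigma_i)$. Then
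$$\int t_\alpha(x)\varphi_{\Sigma_i}(x-\theta)\,dx=\theta^\alpha,\qquad|t_\alpha(x)|\le C^k(\|x\|+\sqrt k)^k.$$
Consequently,
$$\|t_\alpha\|_{L^2(f_i)}\le(Ck)^{k/2},\qquad\|t_\alpha\|_{L^4(f_i+\hat f_i)}\le\{C(k+L)\}^{k/2}\le(C'k)^{k/2}n^{1/5}.$$
We have $\Delta_i=2e\sqrt{f_i}+e^2$ and $e^2\le f_i+\hat f_i$. By Hölder's inequality,
$$\Big|\int\theta^\alpha d(\widehat G_n-G^*)\Big|\le2\epsilon\|t_\alpha\|_{L^2(f_i)}+\epsilon^{3/2}\|t_\alpha\|_{L^4(f_i+\hat f_i)}\le\epsilon(C_1k)^{k/2}. \tag{20}$$
For $k\ge m$ we have $\epsilon k^{k/2}\ge1$. After enlarging $C_1$, it follows that
$$\int\|\theta\|^kd(\widehat G_n+G^*)\le\epsilon(C_1k)^{k/2}\qquad\text{for even }k\ge m. \tag{21}$$

Put $r_1=\sqrt{C_1m}$. For $k\le m$, the case $k=m$ of (21) gives $\int_{\|\theta\|>r_1}\|\theta\|^kd\widehat G_n\le\epsilon r_1^k$. Summing the exponential series, we find that for a small $c$,
$$\int_{\|\theta\|>r_1}e^{c\|\theta\|^2}d\widehat G_n\lesssim\epsilon e^{r_1^2}. \tag{22}$$
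For $r\ge r_1$, let $\mu_r=\widehat G_n|_{\mathbb B_r}-G^*$. Then
$$\Big|\int\theta^\alpha d\mu_r\Big|\le2\epsilon r^{|\alpha|}\qquad\text{for every }\alpha. \tag{23}$$
For $|\alpha|\le m$, this follows from (20) and the preceding tail bound. For $|\alpha|>m$, use $|\theta^\alpha|\le r^{|\alpha|-m}\|\theta\|^m$ on $\mathbb B_r$, together with (21).

Expand $\varphi_{\Sigma_i}(x-\theta)/f_i(x)=\sum_\alpha e_{\alpha,i}(x)\theta^\alpha$. Each $e_{\alpha,i}$ is $\varphi_{\Sigma_i}/f_i$ times a polynomial of degree $|\alpha|$. Compact support gives
$$f_i(x)\ge\varphi_{\Sigma_i}(x)e^{-C(1+\|x\|)},\qquad\|\nabla\log(f_i/\varphi_{\Sigma_i})\|\le C. \tag{24}$$
Cauchy's estimate on the polydisc of radius $2r$ therefore yields
$$|e_{\alpha,i}(x)|+\|\nabla e_{\alpha,i}(x)\|\le(2r)^{-|\alpha|}e^{Cr(r+\|x\|)}. \tag{25}$$
By (23) and (25), the function $v_{r,i}=f_{\mu_r,\Sigma_i}/f_i$ satisfies
$$|v_{r,i}(x)|\le\epsilon e^{Cr(r+\|x\|)}. \tag{26}$$
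If $r=O(\sqrt m)$, this is $n^{-1/2+o(1)}\le1/2$ at every observation.

### E.2 The distant atoms

Let $r_2=C_2r_1$, with $C_2$ large. Let $\nu$ be the restriction of $\widehat G_n$ to $\{\|\theta\|>r_2\}$, and put
$$g_i=f_{\nu,\Sigma_i},\qquad p_i=\frac{g_i}{f_i+g_i},\qquad v_i=v_{r_2,i}.$$
Then $\hat f=f(1+v)+g\ge f(1+v_{r_1})+g$. At the observations, this implies $p\ge(1-2|v_{r_1}|)g/\hat f$. By Lemma 1(a),
$$\sum_i(g_i/\hat f_i)(X_i)=n\int(1+D)\,d\nu\ge n\nu(\mathbb R^d)-1.$$
By (26), $|v_{r_1}(x)|\le\epsilon\exp(Cr_1^2+Cr_1\|\theta\|+c\|x-\theta\|^2)$ for every $\theta$, with $c$ as in Lemma 1(b). That lemma and (22) give, for $C_2$ large,
$$\sum_i\frac{|v_{r_1,i}|g_i}{\hat f_i}(X_i)\lesssim n\epsilon e^{Cr_1^2}\int e^{Cr_1\|\theta\|}d\nu\lesssim n\epsilon^2e^{Cr_1^2-c'r_2^2}=o(1).$$
Hence $\sum_ip_i(X_i)\ge\sum_i\int g_i-3$. Equivalently,
$$\mathcal K:=\sum_i\int\frac{g_i^2}{f_i+g_i}\le\mathbb Gp+3.$$

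Apply Proposition 8(iii) at $G=G^*+\nu$, for which $\Delta_G=g$ and $\mathcal E_Q(G)\le\mathcal K$. With $t=\Delta_G/F_G$, the function $\tilde p=g/(f+g+\rho)=2t_+/(1+t_+)$ and its square come from regular families.

Replacing $p$ by $\tilde p\mathbf 1_\Omega$ changes $\mathbb Gp$ and $\mathbb Gp^2$ by $O(1)$. This is because $f+g\ge2\hat f/3\gtrsim1/n$ at the observations, $f|p-\tilde p|\le\rho$ everywhere, and $\mathbb En_\Omega\le1$. Thus
$$|\mathbb Gp|+|\mathbb Gp^2|\lesssim\sqrt{\mathcal K\zeta}+\zeta$$
for a random variable $\zeta\ge1$ with $\mathbb E\zeta\lesssim L^{d-1/4}$. Since $\sum_i\int p_i^2f_i\le\mathcal K$, we conclude that
$$\mathcal K+\sum_ip_i(X_i)^2\lesssim\zeta. \tag{27}$$

### E.3 The remaining atoms

For a tuple $u$, write $\|u\|_f^2=\sum_i\int\|u_i\|^2f_i$. By (23), $v=\sum_\alpha\beta_\alpha\bar e_\alpha$ with $|\beta_\alpha|\le1$, where the tuples $\bar e_\alpha=2\epsilon r_2^{|\alpha|}e_\alpha$ are deterministic. By (25), $\bar e_{\alpha,i}$ and its gradient have $L^4(f_i)$ norm at most $\epsilon2^{-|\alpha|}e^{Cm}$. It follows that
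$$|\mathbb Gv^2|+\big|\mathbb G\|\nabla v\|^2\big|\le Y_1:=\sum_{\alpha,\alpha'}\Big(|\mathbb G(\bar e_\alpha\bar e_{\alpha'})|+|\mathbb G(\nabla\bar e_\alpha^{\mathsf T}\nabla\bar e_{\alpha'})|\Big),$$
with $\mathbb EY_1\le\sqrt n\,\epsilon^2e^{Cm}\le1$.

We can also choose an integer $k\asymp m$ with $\sum_{|\alpha|>k}(\|\bar e_\alpha\|_f+\|\nabla\bar e_\alpha\|_f)\le1$. Let $v^\flat=\sum_{|\alpha|\le k}\beta_\alpha\bar e_\alpha$. Let $Y_2$ be the norm of $\mathbb G$ on the span of $\{\bar e_\alpha:|\alpha|\le k\}$ under $\|\cdot\|_f$, and let $Y_3=\sum_{|\alpha|>k}|\mathbb G\bar e_\alpha|$. Then
$$|\mathbb Gv|\le Y_2(\|v\|_f+1)+Y_3,\qquad\mathbb EY_2^2\le(k+1)^d,\qquad\mathbb EY_3\le1.$$

By (2) and Lemma 1(a), $n\int D\,d\mu_{r_2}\ge-2$. Since $f/\hat f=1-(fv+g)/\hat f$, this reads
$$\sum_i\frac{v_i(f_iv_i+g_i)}{\hat f_i}(X_i)\le\mathbb Gv+2.$$
At the observations $|v|\le1/2$, so each summand is at least $\frac23v^2(1-p)-2|v|p\ge\frac13v^2-7p^2$. With (27), we obtain
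$$\|v\|_f^2\lesssim Y_2(\|v\|_f+1)+Y_1+Y_3+\zeta.$$
Since $L^{d-1/4}\lesssim m^d$, this gives
$$\mathbb E\|v\|_f^2\mathbf 1_{\mathcal A'}\lesssim m^d. \tag{28}$$

### E.4 Conclusion

Since $\Delta=fv+g$ and $\hat f\ge g$, we have $\mathcal H\le2\|v\|_f^2+2\mathcal K$. So (27) and (28) prove Theorem 4(b).

For the regret, we use the following inequality of Chen and Wu (2026, Section 3.2). If $H$ is a probability measure on $[-M,M]$ and $w=\varphi_1^2/f_{H,1}$, then every univariate polynomial $q$ of degree at most $k$ satisfies
$$\|q'\|_{L^2(w)}\le(2M+1)\sqrt{k+1}\,\|q\|_{L^2(w)}.$$

Here $v_i^\flat=q_i\varphi_{\Sigma_i}/f_i$ with $\deg q_i\le k$. Substitute $x=\Sigma_i^{1/2}y$. On each line parallel to a coordinate axis, $f_i$ is then a constant multiple of some $f_{H,1}$, with $M=R/\sqrt{\underline k}$. Applying the inequality on these lines and using (24) gives $\|\nabla v^\flat\|_f\lesssim\sqrt m\,\|v^\flat\|_f$. Hence $\|\nabla v\|_f^2\lesssim m(\|v\|_f^2+1)$.

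Finally, $\hat\theta_i-\hat\theta_i^*=\Sigma_i\nabla\log(1+v_i+g_i/f_i)(X_i)$. Since $\nu$ is supported in $\mathbb B_{r_0}$, (24) gives $\|\nabla(g/f)\|\lesssim\sqrt L\,g/f$. Therefore
$$\sum_i\|\hat\theta_i-\hat\theta_i^*\|^2\lesssim\sum_i\big(\|\nabla v_i\|^2+Lp_i^2\big)(X_i)\lesssim m(\|v\|_f^2+1)+Y_1+L\zeta.$$
The expectation of the right side on $\mathcal A'$ is $O(m^{d+1}+L^{d+3/4})=O(m^{d+1})$. $\square$

## Appendix F: Proof of Theorem 7

We choose a large constant $\lambda'$, then a much larger constant $\lambda$, and then small constants $c_0,c_1$. For $\mathcal S(K)$, let $s=\min\{1,K^2/(8d)\}$. For $\mathcal P(\mathbb B_R)$, let $s=R^2/(\lambda L)$. In either case,
$$k=\lfloor c_0L/\log(e/s)\rfloor\asymp k_n.$$
Put $\Gamma=\mathcal N(0,sI_d)$, $\gamma_i=f_{\Gamma,\Sigma_i}$, $B=\mathbb B_{\sqrt{\lambda sL}}$ and $B'=\mathbb B_{\sqrt{\lambda'L}}$. Take $\lambda'$ large enough that each $\gamma_i$ has mass at most $n^{-3}$ outside $B'$.

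*The perturbations.* Let $V$ be the span of the Hermite polynomials for $\Gamma$ with total degree in $(k/2,k]$. This space is rotation invariant and has dimension $N\asymp k^d$. For $u\in V$, put $\Pi_iu=f_{u\Gamma,\Sigma_i}/\gamma_i$.

Work in an eigenbasis of $\Sigma_i$, with eigenvalues $\sigma_{ij}^2$. Then $\Pi_i$ maps the normalized Hermite polynomial of index $\alpha$ for $\Gamma$ to the one for $\gamma_i$, multiplied by $\prod_j\{s/(s+\sigma_{ij}^2)\}^{\alpha_j/2}$. Hence
$$\|\Pi_iu\|_{L^2(\gamma_i)}^2\ge(cs)^k\|u\|_{L^2(\Gamma)}^2,\qquad\|\nabla\Pi_iu\|_{L^2(\gamma_i)}^2\asymp k\|\Pi_iu\|_{L^2(\gamma_i)}^2. \tag{29}$$
Give $V$ the norm $\|u\|_V^2=\sum_i\|\Pi_iu\|_{L^2(\gamma_i)}^2$. By comparing volumes, its ball of radius $2c_1\sqrt N$ contains a set $\mathcal U$ of $2^N$ points at mutual distance at least $c_1\sqrt N$.

Mehler's formula for the standard normalized Hermite polynomials states that
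$$\sum_\alpha z^{|\alpha|}h_\alpha(y)^2=(1-z^2)^{-d/2}e^{z\|y\|^2/(1+z)}.$$
Take $z=1/(10\lambda)$ and use (29). For $c_0$ small and $u\in\mathcal U$,
$$\sup_Bu^2\le C(10\lambda)^kn^{1/10}\|u\|_{L^2(\Gamma)}^2\le CN(C\lambda/s)^kn^{-9/10}\le n^{-1/2},$$
and $\|u\|_{L^2(\Gamma)}\le1$.

For $u\in\mathcal U\cup\{0\}$, let $G_u$ be the probability measure proportional to $(1+u)\mathbf 1_B\Gamma$. It belongs to $\mathcal G$. In the compact case, this is because $B=\mathbb B_R$. In the sub-Gaussian case, it is because $G_u\le(1+o(1))\Gamma$ and $\int e^{\|\theta\|^2/K^2}d\Gamma<1.2$.

*The marginal densities.* By the Cauchy–Schwarz inequality, $G_u-(1+u)\Gamma$ has total variation $O(n^{-\lambda/8})$. Also $\gamma_i\ge n^{-C\lambda'}$ on $B'$. So for $\lambda$ large, on $B'$,
$$\frac{f_{G_u,\Sigma_i}}{\gamma_i}=1+\Pi_iu+O(n^{-2}),\qquad\nabla\frac{f_{G_u,\Sigma_i}}{\gamma_i}=\nabla\Pi_iu+O(n^{-2}). \tag{30}$$
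Moreover, $f_{G_u,\Sigma_i}/f_{G_0,\Sigma_i}=1+O(n^{-1/4})$ everywhere, because the same is true of $dG_u/dG_0$. It follows that $f_{G_u,\Sigma_i}/\gamma_i=1+O(n^{-1/4})$ on $B'$.

Bounding each Kullback–Leibler divergence by the $\chi^2$ divergence gives
$$\sum_i\mathrm{KL}(f_{G_u,\Sigma_i}\,\|\,f_{G_0,\Sigma_i})\le C(\|u\|_V^2+1)\le\tfrac14\log|\mathcal U|$$
for $c_1$ small and $n$ large. By Fano's inequality, any procedure for identifying $u\in\mathcal U$ errs with probability at least $1/2$ for some $u$.

*Separation.* Gaussian hypercontractivity gives $\|q\|_{L^4(\gamma_i)}\le3^{k/2}\|q\|_{L^2(\gamma_i)}$ for polynomials of degree at most $k$. Since $3^kn^{-3/2}\le1/2$, such polynomials have at least half of their squared $L^2(\gamma_i)$ norm on $B'$.

By (30), the tuples of marginal densities for distinct $u\in\mathcal U$ therefore have summed squared Hellinger distance at least $cN$. Selecting the tuple nearest to $(\tilde f_i)$ and applying Fano's inequality proves the second claim.

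For the first claim, (30) shows that on $B'$ the oracle rule for $G_u$ is
$$x+\Sigma_i\nabla\log\gamma_i+\{1+O(n^{-1/4})\}\Sigma_i\nabla\Pi_iu+O(n^{-2}).$$
By (29), distinct tuples of oracle rules are separated by at least $ckN$ in the squared norm $\sum_i\int_{B'}\|\cdot\|^2\gamma_i$.

Given estimators $\tilde\theta_i$, consider the random functions
$$x\mapsto\tilde\theta_i(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_n).$$
The observations are independent, and $f_{G_u,\Sigma_i}\ge\gamma_i/2$ on $B'$. So $\sum_i\mathbb E\|\tilde\theta_i-\hat\theta_i^*\|^2$ is at least half the expected squared distance, in that norm, between these functions and the oracle rules. Selecting the nearest tuple of oracle rules and applying Fano's inequality shows that this expectation is at least $ckN\asymp k_n^{d+1}$ for some $u$. $\square$

## References

Bronshtein, E. M. (1976). ε-entropy of convex sets and functions. *Siberian Math. J.*, 17:393–398.

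Chen, J. and Wu, Y. (2026). Sharp regret–Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.

Gohberg, I. C. and Krein, M. G. (1970). *Theory and Applications of Volterra Operators in Hilbert Space*. American Mathematical Society.

Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

Jiang, W. (2020). On general maximum likelihood empirical Bayes estimation of heteroscedastic IID normal means. *Electron. J. Stat.*, 14:2272–2297.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.*, 37:1647–1684.

Kahan, W. (1973). Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$. *Proc. Amer. Math. Soc.*, 39:235–241.

Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. *Ann. Math. Statist.*, 27:887–906.

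Kim, A. K. H. and Guntuboyina, A. (2022). Minimax bounds for estimating multivariate Gaussian location mixtures. *Electron. J. Stat.*, 16:1461–1484.

Massart, P. (2000). About the constants in Talagrand's concentration inequalities for empirical processes. *Ann. Probab.*, 28:863–884.

Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. In *Algorithmic Learning Theory*, pages 3–17.

Polyanskiy, Y. and Wu, Y. (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. *Ann. Statist.*, 48:738–762.

Soloff, J. A., Guntuboyina, A. and Sen, B. (2021). Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. arXiv:2109.03466.

van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge University Press.

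Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.*, 48:1981–2007.
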